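\documentclass[a4paper,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}

\begin{document}

\title{A Short Proof of the Characterization\\ of Polarizing Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nasser proved that a binary operation on a finite set is polarizing exactly when it is uniformity preserving and has a strongly ergodic right-inverse. His proof spans two papers and rests on a structure theory of binary operations. We give a short proof that takes only the definitions from that theory. Necessity follows from a single counterexample, obtained by choosing a set of maximal size. Sufficiency follows by passing to a limit of posterior distributions and counting the connected components of a graph. The proof also identifies the polarized channels as projections onto stable partitions. The corresponding theorem for multiple access channels (MACs) is then deduced from the chain rule.
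\end{abstract}

\section{Introduction}

Which binary operations produce polarization when they replace the XOR in Ar{\i}kan's construction \cite{Arikan}? Polarization was established successively for addition modulo a prime \cite{STA}, for addition modulo a power of two \cite{ParkBarg}, for Abelian groups \cite{SahebiPradhan} and for quasigroups \cite{NT}. Nasser then settled the question \cite{NasserI,NasserII}: the polarizing operations are the uniformity preserving operations whose right-inverse is strongly ergodic. Alternative proofs of polarization were later given for groups \cite{Guo} and for Abelian groups \cite{NasserWeak}, but we know of no second proof of the general theorem.

For MACs, polarization was proved for two users with a prime alphabet in \cite{STY}, for any number of binary users in \cite{AbbeTelatar}, and for arbitrary alphabets with a suitable Abelian group structure in \cite{NT}. The general answer is again in \cite{NasserII}: it is necessary and sufficient that every user's operation be polarizing.

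The proof in \cite{NasserII} invokes theorems of \cite{NasserI} on non-ergodic operations, on residues of stable partitions, and on the stable partition generated by a cover. Necessity is split into three cases, each with its own counterexample, and sufficiency passes through an approximation argument of seven lemmas. The MAC theorem also needs the theory of product operations. We use none of these results, and rely instead on three observations.
\begin{itemize}
\item If strong ergodicity fails, some proper subset of a cell of a stable partition can never be enlarged by the operation. This set yields a channel whose symmetric capacity never changes.
\item Join two input symbols when some posterior gives both of them positive probability. If repeated minus transforms lose no information, the number of components of this graph cannot increase. The components therefore settle into a stable partition, and the definition of strong ergodicity forces the posteriors to be uniform on its cells.
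\item The information that a MAC loses under minus transforms bounds the information lost by each channel in its chain rule decomposition.
\end{itemize}

Several ingredients come from earlier work. Combining the martingale with a run of minus transforms, and exploiting the strict concavity of entropy, follows \cite{NT,NasserII}. The random code of Lemma~\ref{lem:easy} and the idea of mixing two projection channels are from \cite{NasserII}. Lemma~\ref{lem:stable} is a basic fact of the theory in \cite{NasserI}, which we reprove. Our rigid sets play the part of the residues of \cite{NasserI}, and Lemma~\ref{lem:core} replaces its study of covers, in which classes of overlapping sets also appear. The compactness argument of Step~2 is adapted from the treatment of Abelian groups in \cite{NasserWeak}; see also \cite{GR} for Blackwell measures in polarization. Following the conditional mutual informations of the users of a MAC goes back to \cite{STY,AbbeTelatar}.

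Section II contains all the definitions. Section III proves the characterization (Theorem~\ref{thm:main}), and Section IV proves its extension to MACs.

\section{Preliminaries}

All alphabets are finite and non-empty. The definitions in this section are those of \cite{NasserI,NasserII}.

\subsection{Easy channels}

\begin{notation}
Given a channel $W$ with input alphabet $\cX$, we write $X$ for a uniform input and $Y$ for the resulting output, and we put $I(W)=I(X;Y)$. The \emph{posteriors} of $W$ are the distributions $\mathbb{P}_{X|Y=y}$ with $\mathbb{P}_Y(y)>0$.
\end{notation}

\begin{definition}
\label{def:easy}
The channel $W$ is \emph{$\delta$-easy} if there are a positive integer $L$ and a random $L$-element subset $\cB$ of $\cX$ such that:
\begin{enumerate}
\item $|I(W)-\log L|<\delta$.
\item $\mathbb{P}[x\in\cB]=L/|\cX|$ for all $x\in\cX$.
\item $I(T;Y,\cB)>\log L-\delta$, where $T$ is uniform in $\{1,\ldots,L\}$ and independent of $\cB$, and $Y$ is the output when the $T$-th element of $\cB$ is sent.
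\end{enumerate}
The way in which the elements of each subset are numbered does not affect 3).
\end{definition}

\subsection{Polarization process}

\begin{definition}
Let $\ast$ be a binary operation on $\cX$, and let $U_1,U_2$ be independent and uniform in $\cX$. Send $X_1=U_1\ast U_2$ and $X_2=U_2$ through independent copies of $W$, with outputs $Y_1$ and $Y_2$. Then $W^-$ is the channel $U_1\to(Y_1,Y_2)$, and $W^+$ is the channel $U_2\to(Y_1,Y_2,U_1)$. For $s\in\{-,+\}^n$, the channel $W^s$ results from applying the transforms $s_1,\ldots,s_n$ in turn. We put $W_n=W^{(\sigma_1,\ldots,\sigma_n)}$, where $\sigma_1,\sigma_2,\ldots$ are independent uniform signs.
\end{definition}

\begin{definition}
\label{def:pol}
The operation $\ast$ is \emph{polarizing} if every channel $W$ with input alphabet $\cX$ satisfies:
\begin{itemize}
\item Conservation: $I(W^-)+I(W^+)=2I(W)$.
\item Polarization: $\mathbb{P}[W_n\text{ is $\delta$-easy}]\to1$ for every $\delta>0$.
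\end{itemize}
\end{definition}

\begin{definition}
The operation $\ast$ is \emph{uniformity preserving} if $x\mapsto x\ast b$ is a permutation of $\cX$ for each $b\in\cX$. Its \emph{right-inverse} $/^{\ast}$ is then defined by $(x/^{\ast}b)\ast b=x$. We abbreviate $/^{\ast}$ to $\circ$ throughout.
\end{definition}

\begin{remark}
\label{rem:cons}
By the chain rule, $I(W^-)+I(W^+)=I(U_1,U_2;Y_1,Y_2)$. If $\ast$ is not uniformity preserving, then $(X_1,X_2)$ is not uniform, and for the noiseless channel this sum is $H(X_1,X_2)<2I(W)$. If $\ast$ is uniformity preserving, then $(X_1,Y_1)$ and $(X_2,Y_2)$ are independent copies of $(X,Y)$, and
\begin{equation}
\label{eq:U}
(U_1,U_2)=(X_1\circ X_2,\,X_2)
\end{equation}
is a bijective function of $(X_1,X_2)$, so the sum is $2I(W)$. Thus conservation holds for all channels if and only if $\ast$ is uniformity preserving.
\end{remark}

\subsection{Stable partitions and strong ergodicity}

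Let $\ast$ be uniformity preserving.

\begin{notation}
A \emph{word} $w=(b_0,\ldots,b_{n-1})\in\cX^n$ acts on $\cX$ by the permutation
\[
x\mapsto x\circ w=(\cdots(x\circ b_0)\circ\cdots)\circ b_{n-1}.
\]
The images of a set $A$, a family of sets $\cH$ and a distribution $p$ under this permutation are written $A\circ w$, $\cH\circ w$ and $p\circ w$. In particular, $(p\circ w)(x\circ w)=p(x)$. For a non-empty set $\fX$ of words of the same length, let $A\circ\fX=\bigcup_{w\in\fX}A\circ w$ and $x\circ\fX=\{x\}\circ\fX$. For words of length one this reads $A\circ B=\{a\circ b:a\in A,\,b\in B\}$. Each $A\circ w$ has $|A|$ elements, so
\begin{equation}
\label{eq:size}
|A\circ\fX|\geq|A|,\quad\text{with equality if and only if $A\circ w=A\circ\fX$ for all $w\in\fX$.}
\end{equation}
\end{notation}

The members of a partition $\cH$ of $\cX$ are its \emph{cells}, and $\proj_{\cH}(x)$ is the cell containing $x$. The partition is \emph{balanced} if all its cells have the same size, which is denoted by $\|\cH\|$.

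\begin{definition}
For a family $\cH$ of subsets of $\cX$, let $\cH^{\circ}=\{A\circ B:A,B\in\cH\}$, and let $\cH^{n\circ}$ be the $n$-th iterate of this construction, with $\cH^{0\circ}=\cH$. A \emph{stable partition} is a balanced partition $\cH$ such that $\cH^{n\circ}=\cH$ for some $n>0$. An \emph{$\cH$-sequence} of length $n$ is a sequence $\fX=(B_0,\ldots,B_{n-1})$ with $B_i\in\cH^{i\circ}$. We identify it with the set of words $B_0\times\cdots\times B_{n-1}$.
\end{definition}

For example, $\{\cX\}$ is a stable partition, and its only sequence of length $n$ is $\cX^n$.

\begin{definition}
\label{def:se}
The operation $\circ$ is \emph{strongly ergodic} if, for every stable partition $\cH$ and every $x\in\cX$, there is an $n$ such that each member of $\cH^{n\circ}$ equals $x\circ\fX$ for some $\cH$-sequence $\fX$ of length $n$.
\end{definition}

If $n$ has this property then so does $n+1$, so it makes no difference whether $n$ is allowed to depend on $x$ and $\cH$.

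\begin{lemma}
\label{lem:stable}
If $\cH$ is stable, then $\cH^{n\circ}=\cH\circ w$ for every word $w$ of length $n$. In particular, $\cH^{n\circ}$ is a stable partition with cells of size $\|\cH\|$.
\end{lemma}
\begin{proof}
By \eqref{eq:size} and induction, each $A\in\cH^{n\circ}$ has at least $\|\cH\|$ elements. It has no more, since iterating $A\mapsto A\circ A$ never decreases the size and eventually gives a cell of $\cH$. Hence $A\circ B=A\circ b$ whenever $A,B\in\cH^{n\circ}$ and $b\in B$. As $\cX\circ\cX=\cX$, every family $\cH^{n\circ}$ covers $\cX$. It follows that $\cH^{n\circ}\circ b\subseteq\cH^{(n+1)\circ}$ for all $b\in\cX$. The sequence $|\cH^{n\circ}|$ is then non-decreasing and periodic, so it is constant and these inclusions are equalities.
\end{proof}

Consequently, every word lies in an $\cH$-sequence of the same length. Also, if $\fX$ is an $\cH$-sequence of length $n$ and $C\in\cH$, then $C\circ\fX$ is a cell of $\cH^{n\circ}$, and appending an $\cH^{n\circ}$-sequence to $\fX$ gives an $\cH$-sequence.

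\section{Polarizing operations}

Until the statement of Theorem~\ref{thm:main}, we assume that $\ast$ is uniformity preserving.

\subsection{Necessary condition}

\begin{definition}
Let $\cH$ be a stable partition. A non-empty subset $K$ of a cell of $\cH$ is \emph{$\cH$-rigid} if $|K\circ\fX|=|K|$ for every $\cH$-sequence $\fX$. A channel is \emph{rigid} if there is a stable partition $\cH$ such that each of its posteriors is uniform on an $\cH$-rigid set.
\end{definition}

Every cell $C$ of $\cH$ is $\cH$-rigid. If $K\subsetneq C$ is $\cH$-rigid then so is $C\setminus K$, because by \eqref{eq:size} the set $(C\setminus K)\circ w=(C\circ w)\setminus(K\circ w)$ is the same for all words $w$ of a given $\cH$-sequence.

\begin{lemma}
\label{lem:max}
Suppose that, for every stable partition $\cH$, the only $\cH$-rigid sets are the cells. Then $\circ$ is strongly ergodic.
\end{lemma}
\begin{proof}
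Fix a stable partition $\cH$ and a point $x$. Among $\cH$-sequences of all lengths, choose $\fX$ so that $K=x\circ\fX$ is as large as possible, and let $n$ be its length. The set $K$ lies in the cell $\proj_{\cH}(x)\circ\fX$ of $\cH^{n\circ}$, and it is $\cH^{n\circ}$-rigid by maximality. So $K$ is a cell of $\cH^{n\circ}$.

Pick $y\in K$. The same argument, applied to $\{\cX\}$ and $y$, gives an $l$ with $y\circ\cX^l=\cX$. Given a cell $C$ of $\cH^{(n+l)\circ}$, choose $w\in\cX^l$ with $y\circ w\in C$, and let $\fY$ be an $\cH^{n\circ}$-sequence containing $w$. Then $K\circ\fY$ is a cell of $\cH^{(n+l)\circ}$ that meets $C$, so $x\circ(\fX,\fY)=K\circ\fY=C$. Thus $n+l$ satisfies Definition~\ref{def:se}.
\end{proof}

\begin{lemma}
\label{lem:rigid}
If $W$ is rigid, then $W^-$ and $W^+$ are rigid and $I(W^-)=I(W^+)=I(W)$.
\end{lemma}
\begin{proof}
Given $(Y_1,Y_2)$, the pair $(X_1,X_2)$ is uniform on a product $A\times B$ of $\cH$-rigid sets. Let $C$ be the cell containing $B$. By rigidity, $A\circ b=A\circ C$ for all $b\in B$. So by \eqref{eq:U}, the pair $(U_1,U_2)$ is conditionally uniform on $(A\circ C)\times B$.

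The corresponding posteriors of $W^+$ are therefore uniform on $B$, and that of $W^-$ is uniform on $A\circ C$. The latter set has $|A|$ elements and lies in a cell of $\cH^{\circ}$. It is $\cH^{\circ}$-rigid, because $(C,\fY)$ is an $\cH$-sequence for each $\cH^{\circ}$-sequence $\fY$. Finally, $H(U_1|Y_1,Y_2)=\mathbb{E}\log|A|=H(X|Y)$. This gives $I(W^-)=I(W)$, and conservation gives $I(W^+)=I(W)$.
\end{proof}

\begin{proposition}
\label{prop:nec}
If $\circ$ is not strongly ergodic, there is a channel $W$ such that $I(W)$ is not the logarithm of an integer and $I(W^s)=I(W)$ for every sequence of signs $s$. In particular, $\ast$ is not polarizing.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:max} provides a stable partition $\cH$, a cell $C$ and an $\cH$-rigid set $K\subsetneq C$. Let $\cK$ be obtained from $\cH$ by splitting $C$ into $K$ and $C\setminus K$. The channel $W$ tosses a fair coin and outputs the result, together with $\proj_{\cH}(x)$ on heads and $\proj_{\cK}(x)$ on tails. This channel is rigid, so Lemma~\ref{lem:rigid} gives $I(W^s)=I(W)$ for all $s$.

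Put $L=|\cH|$. Since $\cK$ is a strict refinement of $\cH$ with $L+1$ cells,
\[
I(W)=\tfrac12\log L+\tfrac12H(\proj_{\cK}(X))
\]
lies strictly between $\log L$ and $\log(L+1)$. For small $\delta$, every $W^s$ therefore violates 1) of Definition~\ref{def:easy}.
\end{proof}

\subsection{Sufficient condition}

In this subsection $\circ$ is strongly ergodic. We first describe the posteriors when the minus transforms lose no information, then pass to small losses, and finally apply the result to the process $(W_n)$.

\subsubsection*{Step 1: No loss forces uniform posteriors on a stable partition}

\begin{lemma}
\label{lem:bal}
Let $\cP$ be a partition such that $\cP\circ w$ depends only on the length of $w$. Then $\cP$ is balanced.
\end{lemma}
\begin{proof}
Fix $x\in A\in\cP$. Definition~\ref{def:se}, applied to $\{\cX\}$, gives an $l$ with $x\circ\cX^l=\cX$. All words $w$ of length $l$ send $\cP$ to the same partition. Each cell of that partition contains some $x\circ w$, so it equals $A\circ w$ and has $|A|$ elements. Hence that partition is balanced, and so is $\cP$.
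\end{proof}

Let $\Delta$ be the simplex of distributions on $\cX$. If two independent symbols have distributions $p$ and $p'$, their product under $\circ$ has distribution
\[
p\circ p'=\sum_{b\in\cX}p'(b)\,(p\circ b).
\]
Every $p\circ b$ has entropy $H(p)$, so strict concavity gives
\begin{equation}
\label{eq:conc}
H(p\circ p')\geq H(p),\quad\text{with equality only if $p\circ b=p\circ p'$ for all $b\in\supp p'$.}
\end{equation}
We say that $S\subseteq\Delta$ \emph{covers} $\cX$ if each symbol is in the support of some member of $S$.

\begin{lemma}
\label{lem:core}
Let $S_0,S_1,\ldots$ be subsets of $\Delta$ such that $S_0$ covers $\cX$ and
\[
p\circ p'\in S_{n+1}\quad\text{and}\quad H(p\circ p')=H(p)\qquad\text{for all $n\geq0$ and $p,p'\in S_n$.}
\]
Then there is a stable partition $\cH$ such that each $p\in S_0$ is uniform on a cell of $\cH$.
\end{lemma}
\begin{proof}
If $S_n$ covers $\cX$, then \eqref{eq:conc} shows that $p\circ b\in S_{n+1}$ for all $p\in S_n$ and $b\in\cX$, so $S_{n+1}$ covers $\cX$ too. By induction, both statements hold for all $n$.

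Let $\Gamma_n$ be the graph on $\cX$ in which two symbols are adjacent if the support of some member of $S_n$ contains both. Let $\cH_n$ be its partition into connected components. Applying \eqref{eq:conc} along the edges of a path, we find that
\begin{equation}
\label{eq:cell}
\text{for $p\in S_n$ and $B\in\cH_n$, the distribution $p\circ b\in S_{n+1}$ is the same for all $b\in B$.}
\end{equation}
Each $A\in\cH_n$ is a union of supports of members of $S_n$. Therefore
\begin{equation}
\label{eq:AB}
A\circ B=A\circ b\qquad\text{for all $A,B\in\cH_n$ and $b\in B$.}
\end{equation}

\emph{The components become stable.} For each $b$, the permutation $x\mapsto x\circ b$ sends edges of $\Gamma_n$ to edges of $\Gamma_{n+1}$, so $\cH_n\circ b$ refines $\cH_{n+1}$. Thus $|\cH_n|$ is non-increasing. Choose a multiple $N$ of $|\cX|!$ from which it is constant, and put $\cH=\cH_N$. For $n\geq N$ we have $\cH_n\circ b=\cH_{n+1}$ for all $b$, and then $\cH_n^{\circ}=\cH_{n+1}$ by \eqref{eq:AB}. Hence
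\[
\cH^{n\circ}=\cH_{N+n}=\cH\circ w\qquad\text{for all $n\geq0$ and $w\in\cX^n$.}
\]
By Lemma~\ref{lem:bal}, $\cH$ is balanced. A word $(b,\ldots,b)$ whose length is a multiple of $|\cX|!$ acts as the identity. This shows both that $\cH$ is stable and that $S_0\subseteq S_N$.

\emph{The distributions are uniform.} Let $p\in S_N$ and $x\in\supp p$. By strong ergodicity, there is an $\cH$-sequence $\fX$, of length $n$ say, such that $C=x\circ\fX$ is a cell of $\cH_{N+n}$. Applying \eqref{eq:cell} one letter at a time shows that $p\circ w$ is the same distribution $r\in S_{N+n}$ for all $w\in\fX$. Since $r(x\circ w)=p(x)$, the distribution $r$ takes the positive value $p(x)$ at every point of $C$. Its support lies in a single cell of $\cH_{N+n}$, so it is $C$, and $p(x)=1/\|\cH\|$. Thus $p$ is uniform on a set of $\|\cH\|$ points. That set lies in one cell of $\cH$, so it is a cell.
\end{proof}

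\subsubsection*{Step 2: Channels with a small loss are close to projections}

\begin{notation}
Let $W^{(k)}$ be the channel obtained from $W$ by $k$ minus transforms, and let $D_k(W)=I(W)-I(W^{(k)})$.
\end{notation}

\begin{definition}
A channel $W$ is \emph{$\delta$-close} to a balanced partition $\cH$ if
\[
\big|I(\proj_{\cP}(X);Y)-I(\proj_{\cP}(X);\proj_{\cH}(X))\big|<\delta\qquad\text{for every partition $\cP$ of $\cX$.}
\]
\end{definition}

Taking for $\cP$ the partition into singletons, and then $\cH$ itself, we see that such a channel satisfies
\begin{equation}
\label{eq:close}
\big|I(W)-\log|\cH|\big|<\delta\qquad\text{and}\qquad H(\proj_{\cH}(X)|Y)<\delta.
\end{equation}

The \emph{Blackwell measure} $\mu_W$ is the law of the random posterior $\mathbb{P}_{X|Y}\in\Delta$. Its mean is the uniform distribution on $\cX$. For a probability measure $\mu$ on $\Delta$, let $h(\mu)=\int H(p)\,d\mu(p)$. Let $\mu^-$ be the image of $\mu\times\mu$ under $(p,p')\mapsto p\circ p'$, and let $\mu^{(n)}$ be the $n$-th iterate, with $\mu^{(0)}=\mu$. Then $I(W)=\log|\cX|-h(\mu_W)$, and $\mu_{W^-}=(\mu_W)^-$ by \eqref{eq:U}. Hence
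\[
D_n(W)=h\big(\mu_W^{(n)}\big)-h(\mu_W),
\]
which is non-negative and non-decreasing in $n$ by \eqref{eq:conc}.

We need two textbook facts \cite{Billingsley}. Every sequence of probability measures on a compact metric space has a weakly convergent subsequence. Weak convergence on such spaces is preserved by products and by images under continuous maps. The second fact shows that $\mu\mapsto h(\mu^{(n)})$ is continuous.

\begin{proposition}
\label{prop:compact}
Let $\delta>0$. For all sufficiently large $k$, every channel $W$ with $D_k(W)<1/k$ is $\delta$-close to a stable partition.
\end{proposition}
\begin{proof}
Otherwise there is a counterexample $V_k$ for infinitely many $k$. Along a subsequence, $\mu_{V_k}$ converges weakly to a measure $\mu$, whose mean is again uniform. For $k\geq n$ we have $0\leq D_n(V_k)\leq D_k(V_k)<1/k$. In the limit, $h(\mu^{(n)})=h(\mu)$ for all $n$, and so
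\[
\iint\big(H(p\circ p')-H(p)\big)\,d\mu^{(n)}(p)\,d\mu^{(n)}(p')=h(\mu^{(n+1)})-h(\mu^{(n)})=0.
\]
Let $S_n\subseteq\Delta$ be the support of $\mu^{(n)}$. The integrand is continuous and non-negative, so it vanishes on $S_n\times S_n$. The continuous map $(p,p')\mapsto p\circ p'$ sends $S_n\times S_n$ into $S_{n+1}$, and $S_0$ covers $\cX$ because the mean of $\mu$ is uniform.

By Lemma~\ref{lem:core}, $\mu$ is carried by the uniform distributions on the cells of a stable partition $\cH$. Since the mean is uniform, each of them has mass $1/|\cH|$. In other words, $\mu$ is the Blackwell measure of the channel $x\mapsto\proj_{\cH}(x)$. For each of the finitely many partitions $\cP$, the quantity $H(\proj_{\cP}(X)|Y)$ is the integral of a continuous function against the Blackwell measure. So $V_k$ is $\delta$-close to $\cH$ for large $k$ in the subsequence, a contradiction.
\end{proof}

\subsubsection*{Step 3: The synthetic channels become easy}

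\begin{lemma}
\label{lem:mart}
For any uniformity preserving operation, any channel $W$ and any fixed $k$, we have $D_k(W_n)\to0$ almost surely.
\end{lemma}
\begin{proof}
By conservation, $I_n=I(W_n)$ is a martingale with values in $[0,\log|\cX|]$. Given $W_n$, the next $k$ signs are all minus with probability $2^{-k}$. Therefore
\[
2^{-k}\,\mathbb{E}\big[D_k(W_n)^2\big]\leq\mathbb{E}\big[(I_{n+k}-I_n)^2\big]=\mathbb{E}[I_{n+k}^2]-\mathbb{E}[I_n^2].
\]
The right side telescopes and has a finite sum over $n$. So $\sum_nD_k(W_n)^2$ is almost surely finite.
\end{proof}

\begin{theorem}
\label{thm:proj}
Let $\ast$ be uniformity preserving with a strongly ergodic right-inverse, let $W$ be a channel and let $\delta>0$. Almost surely, for all large $n$, the channel $W_n$ is $\delta$-close to a stable partition of $(\cX,/^{\ast})$.
\end{theorem}
\begin{proof}
Fix $k$ as in Proposition~\ref{prop:compact} and apply Lemma~\ref{lem:mart}.
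\end{proof}

\begin{remark}
This contains the description of polarized channels in \cite[Theorem 1 and Corollary 1]{NasserII}. Indeed, let $\cH$ and $\cH'$ be stable, and let $\cH\wedge\cH'$ be their coarsest common refinement. It is balanced by Lemmas~\ref{lem:stable} and~\ref{lem:bal}, so
\[
I(\proj_{\cH'}(X);\proj_{\cH}(X))=\log\frac{|\cH|\cdot|\cH'|}{|\cH\wedge\cH'|}=\log\frac{|\cH|\cdot\|\cH\wedge\cH'\|}{\|\cH'\|},
\]
which is the value that appears there.
\end{remark}

\begin{lemma}
\label{lem:easy}
A channel that satisfies \eqref{eq:close} for a balanced partition $\cH$ is $\delta$-easy.
\end{lemma}
\begin{proof}
Number the cells from $1$ to $L=|\cH|$, and let the $t$-th element of $\cB$ be drawn uniformly from the $t$-th cell, independently for each $t$. Then $\mathbb{P}[x\in\cB]=1/\|\cH\|=L/|\cX|$. The transmitted symbol $X$ is uniform and $T$ is the number of its cell. Hence $H(T|Y,\cB)\leq H(\proj_{\cH}(X)|Y)<\delta$, which is 3) of Definition~\ref{def:easy}.
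\end{proof}

\begin{theorem}[{\cite[Theorem 2]{NasserII}}]
\label{thm:main}
A binary operation $\ast$ on a finite set is polarizing if and only if it is uniformity preserving and $/^{\ast}$ is strongly ergodic.
\end{theorem}
\begin{proof}
Necessity follows from Remark~\ref{rem:cons} and Proposition~\ref{prop:nec}. Conversely, under the two conditions, Remark~\ref{rem:cons} gives conservation. By Theorem~\ref{thm:proj} and Lemma~\ref{lem:easy}, almost surely $W_n$ is $\delta$-easy for all large $n$. Hence $\mathbb{P}[W_n\text{ is $\delta$-easy}]\to1$.
\end{proof}

\section{Polarization theory for MACs}

\begin{definition}
An $m$-user MAC is a channel $W$ with input alphabet $\cX_1\times\cdots\times\cX_m$. Given an operation $\ast_i$ on each $\cX_i$, the channels $W^s$ are formed with the componentwise operation. The MAC is \emph{$\delta$-easy} if Definition~\ref{def:easy} holds with $\cB=\cB_1\times\cdots\times\cB_m$, where the $\cB_i\subseteq\cX_i$ are independent, have fixed sizes $L_i$, and satisfy $\mathbb{P}[x\in\cB_i]=L_i/|\cX_i|$ for all $x\in\cX_i$. The sequence $(\ast_1,\ldots,\ast_m)$ is \emph{MAC-polarizing} if Definition~\ref{def:pol} holds for every MAC with this notion of easiness.
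\end{definition}

In this section $X_i$ is the input of the $i$-th user, the inputs are independent and uniform, and $X_{<i}=(X_1,\ldots,X_{i-1})$. We write $W_{[i]}$ for the single-user channel $X_i\to(Y,X_{<i})$, whose transforms are taken with $\ast_i$. By the chain rule, $I(W)=\sum_iI(W_{[i]})$.

\begin{lemma}
\label{lem:chain}
If all the $\ast_i$ are uniformity preserving, then $\sum_iD_k(W_{[i]})\leq D_k(W)$.
\end{lemma}
\begin{proof}
Use $W$ independently $2^k$ times with uniform inputs. Let $\mathbf{X}_i$ list the inputs of user $i$, and let $\mathbf{Y}$ list the outputs. Let $G_i$ be the product of the entries of $\mathbf{X}_i$ under $/^{\ast_i}$, bracketed along the complete binary tree of depth $k$. Iterating \eqref{eq:U} shows that $W^{(k)}$ is the channel $(G_1,\ldots,G_m)\to\mathbf{Y}$, and that $(W_{[i]})^{(k)}$ is the channel $G_i\to(\mathbf{Y},\mathbf{X}_{<i})$. The $G_i$ are independent and uniform, and $G_{<i}$ is a function of $\mathbf{X}_{<i}$. Therefore
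\[
I(W^{(k)})=\sum_iI(G_i;\mathbf{Y},G_{<i})\leq\sum_iI(G_i;\mathbf{Y},\mathbf{X}_{<i})=\sum_iI\big((W_{[i]})^{(k)}\big).
\]
Subtracting this from $I(W)=\sum_iI(W_{[i]})$ proves the lemma.
\end{proof}

\begin{theorem}[{\cite[Theorem 3]{NasserII}}]
The sequence $(\ast_1,\ldots,\ast_m)$ is MAC-polarizing if and only if each $\ast_i$ is polarizing.
\end{theorem}
\begin{proof}
Suppose that the sequence is MAC-polarizing. Given a channel $V$ on $\cX_i$, define the MAC $W(y|x_1,\ldots,x_m)=V(y|x_i)$. By induction on the length of $s$, the output of $W^s$ consists of the output of $V^s$ on the input of user $i$, together with symbols that are independent of that output and of all the inputs. So $I(W^s)=I(V^s)$. Conservation for $W$ then shows that $\ast_i$ is uniformity preserving. If $/^{\ast_i}$ were not strongly ergodic, we could take $V$ from Proposition~\ref{prop:nec}, and for small $\delta$ no $W^s$ would be $\delta$-easy. Hence $\ast_i$ is polarizing by Theorem~\ref{thm:main}.

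Conversely, suppose that each $\ast_i$ is polarizing. The componentwise operation is uniformity preserving, so conservation and Lemma~\ref{lem:mart} apply to it. Fix $\delta>0$, and choose $k$ so large that Proposition~\ref{prop:compact} holds for every $\ast_i$ with $\delta/m$ in place of $\delta$. By Lemma~\ref{lem:mart}, it suffices to show that every MAC $W$ with $D_k(W)<1/k$ is $\delta$-easy.

For such a MAC, Lemma~\ref{lem:chain} gives $D_k(W_{[i]})<1/k$ for each $i$, since these terms are non-negative. By \eqref{eq:close}, there are balanced partitions $\cH_i$ of $\cX_i$, with $L_i$ cells, such that
\[
\big|I(W_{[i]})-\log L_i\big|<\delta/m\qquad\text{and}\qquad H(\proj_{\cH_i}(X_i)|Y,X_{<i})<\delta/m.
\]
Summing the first inequalities gives $|I(W)-\log(L_1\cdots L_m)|<\delta$. Let the users draw codes $\cB_i$ and messages $T_i$ independently, as in Lemma~\ref{lem:easy}. Their inputs are independent and uniform, and $(\cB,T_{<i})$ determines $X_{<i}$. Hence
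\[
H(T_1,\ldots,T_m|Y,\cB)=\sum_iH(T_i|Y,\cB,T_{<i})\leq\sum_iH(\proj_{\cH_i}(X_i)|Y,X_{<i})<\delta,
\]
and $W$ is $\delta$-easy.
\end{proof}

\section{Conclusion}

We have derived the characterizations of polarizing operations and of MAC-polarizing sequences directly from the definition of strong ergodicity. The argument is qualitative. The integer $k$ of Proposition~\ref{prop:compact} comes from compactness, whereas the corresponding auxiliary result of \cite{NasserII} uses an explicit number of minus transforms; neither characterization needs such a bound. The results of \cite{NasserII} on exponents are a separate matter and have not been treated here.

\end{document}
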